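\documentclass{llncs}
\usepackage{booktabs,amsmath,amssymb,latexsym}
\def\calF{\mathcal{F}}
\def\bbR{\mathbb{R}}
\def\eps{\varepsilon}
\def\up{^{\uparrow}}
\def\dn{^{\downarrow}}
\newcommand{\Short}{\mbox{\sc Short}}
\newcommand{\Visit}{\mbox{\sc Visit}}

\begin{document}

\title{Online Intersection Reporting for Line Segments and Algebraic Arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
Given $n$ line segments in the plane that arrive one at a time in an
arbitrary order, we want to report the crossings of each new segment with
the earlier ones as soon as it arrives. We give a deterministic data
structure that does so in $O(n\log^6 n+k)$ total time, where $k$ is the
number of crossings. The best previous bound known to us is about
$n^{4/3}+k$. For algebraic arcs of constant degree, we give a randomized
data structure with $O(n^{1+\eps}+k)$ expected total time, for any constant
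$\eps>0$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $s_1,s_2,\ldots,s_n$ be line segments, or more generally algebraic arcs,
in the plane. A {\em crossing} is a point where two of them cross, and $k$
denotes the total number of crossings. In the {\em online intersection
reporting problem}, the objects arrive one at a time, and all crossings of
$s_i$ with $s_1,\ldots,s_{i-1}$ must be reported before $s_{i+1}$ is
revealed. The order of arrival is arbitrary, and neither $n$ nor $k$ is known
in advance. A special case is to detect the first crossing in a growing plane
drawing.

The offline problem, in which all objects are given at once, is well
understood. Bentley and Ottmann \cite{BO79} solved it in $O((n+k)\log n)$
time. The optimal bound $O(n\log n+k)$ was reached for segments by Chazelle
and Edelsbrunner \cite{CE92} and, with randomization, by Clarkson and Shor
\cite{CS89} and Mulmuley \cite{Mul90}. The optimal algorithm of Balaban
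\cite{Bal95} also handles curves.

For the online problem, near-linear bounds have needed additional
assumptions. Boissonnat {\em et al.} \cite{BDSTY92} obtained $O(n\log n+k)$
expected time when the segments arrive in random order, by maintaining the
trapezoidal map. In a bad order this map undergoes $\Omega(n^2)$ changes even
if $k=0$: insert a row of short segments, and then long horizontal segments
that approach the row from above. The dynamic ray-shooting structure of
Goodrich and Tamassia \cite{GT97} gives $O((n+k)\log^2 n)$ time if the union
of the segments is connected at all times. The work closest to ours is that
of Ishaque, Speckmann, and T\'oth \cite{IST12}. They preprocess disjoint
polygonal obstacles and then shoot rays in polylogarithmic amortized time,
where each ray starts on an obstacle and becomes an obstacle itself. In their
setting, all connected components are present from the start.

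Without such assumptions, the best solutions we know of combine range
searching with the logarithmic method of Bentley and Saxe \cite{BS80}. For
segments, the structure of Agarwal and Sharir \cite{AS93} yields
$O(n^{4/3+\eps}+k)$ time. For algebraic arcs, the structure of Chan, Cheng,
and Zheng \cite{CCZ24}, which is stated for counting crossings, yields
$O(n^{3/2+\eps})$ time. These bounds do not improve when $k=0$. See
Table~\ref{tab:results}.

\begin{table}[t]
\centering
\caption{Total time for $n$ online insertions that create $k$ crossings.}
\label{tab:results}
\begin{tabular}{l@{\quad}l@{\quad}l@{\quad}l}
\toprule
Data Structure & Objects & Restriction & Total Time\\
\midrule
\cite{BDSTY92} & segments & random order & $O(n\log n+k)$ expected\\
\cite{GT97} & segments & connected union & $O((n+k)\log^2 n)$\\
\cite{AS93,BS80} & segments & none & $O(n^{4/3+\eps}+k)$\\
\cite{BS80,CCZ24} & arcs & none & $O(n^{3/2+\eps})$ (counting)\\
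Theorem \ref{theo:segments} & segments & none & $O((n+\sqrt{nk})\log^3 n+k)$\\
Theorem \ref{theo:arcs} & arcs & none & $O(n^{1+\eps}+k)$ expected\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Our Contributions}

We show that, for every order of arrival, the online problem can be solved
almost as fast as the offline problem. Our first data structure is for
segments. It is deterministic and takes $O((n+\sqrt{nk})\log^3 n+k)$ time,
which is $O(n\log^6 n+k)$. This is optimal for $k=\Omega(n\log^6 n)$, and it
is always within a polylogarithmic factor of optimal. In particular, the
first crossing is detected in $O(\log^3 n)$ amortized time per insertion.

Our second data structure is for algebraic arcs of any constant degree, and
takes $O(n^{1+\eps}+k)$ expected time. The degree affects only the hidden
constant.

A structure that answers $n$ arbitrary intersection queries on $n$ segments
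also solves Hopcroft's point-line incidence problem, for which the best known
bound is $O(n^{4/3})$ \cite{CZ22}. As in \cite{IST12}, we avoid this obstacle
by using the fact that every query is also inserted. If $k$ is small, then
the queries seldom cross {\em each other}, and we show that most of the work
for one query can then be copied from its neighbors.

For segments, convex hulls tell us when copying is allowed. For arcs we
replace them by the following result, which may have other uses. Suppose arcs
descend, one below another, toward a fixed barrier made of $r$ pieces. Then
one can maintain online a region of {\em constant} complexity that contains
all arcs seen so far and avoids the barrier, and that changes only
$O(\log r)$ times, however many arcs arrive. We call this the {\em cover
theorem}.

Section \ref{sec:pre} fixes the model and describes a scheme common to both
data structures. Section \ref{sec:first} treats segments. Section
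\ref{sec:second} treats arcs and includes the cover theorem. Section
\ref{sec:conclusions} lists what remains open.

\section{Preliminaries}
\label{sec:pre}

We work in the real RAM model. Inside asymptotic bounds, $\log m$ stands for
$\log_2(m+2)$. A semialgebraic set has {\em complexity} at most $c$ if it is
defined by sign conditions on at most $c$ polynomials of degree at most $c$.
By quantifier elimination, a set defined by a first-order formula of constant
size has constant complexity \cite{BPR06}. For arcs we assume, as is usual,
that algebraic computations of constant size take constant time.

Our arcs come from a fixed family $\calF$ with $d$ real parameters. The arc
$\gamma_z$ with parameter vector $z$ is the graph of a continuous function on
a bounded closed interval, and $\{(z,x,y):(x,y)\in\gamma_z\}$ is a fixed
semialgebraic set. The $x$-monotone pieces into which one normally cuts
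bounded algebraic arcs of constant degree form such a family.

We assume general position. No segment is vertical, two objects meet only in
finitely many proper crossings, no three objects share a point, and all
endpoints and crossings have distinct $x$-coordinates. Two arcs then cross
$O(1)$ times. The input does not depend on the random choices of the
algorithm. The crossings of a new object may be reported in any order.

A {\em slab} is a set $\sigma=[x_1,x_2)\times\bbR$. The lines $x=x_1$ and
$x=x_2$ are its left and right {\em walls}. An object {\em spans} $\sigma$ if
its $x$-projection contains $[x_1,x_2]$.

Both data structures follow the logarithmic method \cite{BS80}. For each
$j\geq 0$, cut the input sequence into consecutive groups of $2^{j+1}$
objects. Let $X$ consist of the first $m=2^j$ objects of a group, and let $Q$
consist of the others. (The last group may be incomplete, and we ignore it if
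$Q$ is empty.) The {\em block problem} of the group is to preprocess $X$ and
then report, for each {\em query} $s\in Q$ as it arrives, the crossings of
$s$ with $X$. The preprocessing is done when the first query arrives. For any
$i<i'$, exactly one block problem has $s_i\in X$ and $s_{i'}\in Q$. Hence
every crossing is reported exactly once, at the right time.

In a block problem, $K$ denotes the number of crossings among all objects of
$X\cup Q$, and $\kappa$ denotes the number between $X$ and $Q$. Note that
$|Q|\leq m$. The values $\kappa$ of all block problems add up to $k$. For a
fixed $j$ the groups are disjoint, so their block problems satisfy
\begin{equation}\label{eq:blocks}
\sum m\leq n \qquad\mbox{and}\qquad \sum K\leq k .
\end{equation}
Since there are $O(\log n)$ values of $j$, a total time that is linear in $k$
calls for a solution of the block problem that is sublinear in $K$.

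\subsection{The Slab Queries}

The next lemma gives two kinds of queries that Section \ref{sec:first} will
use.

\begin{lemma}\label{lem:slab}
Let $A$ be a set of $\ell$ segments that span a slab $\sigma$. After
$O(\ell\log \ell)$ preprocessing time, the $\mu$ segments of $A$ that cross a
query segment $s$ inside $\sigma$ can be reported
\begin{enumerate}
\item[(a)] in $O(\log \ell+\mu)$ time, if $s$ spans $\sigma$;
\item[(b)] in $O(\log \ell+B+\mu)$ time for any $s$, if each segment of $A$
crosses at most $B$ others in the interior of $\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Two spanning segments cross in $\sigma$ if and only if their orders on the
two walls differ. Represent each segment by its two heights on the walls.
Then (a) amounts to two quadrant queries, which priority search trees answer
within the stated bounds \cite{McC85}.

For (b), let $t_1,\ldots,t_\ell$ be the segments of $A$ from bottom to top
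just to the right of the left wall. Everywhere in $\sigma$, the vertical rank
of $t_j$ differs from $j$ by at most $B$. Let $w$ be an endpoint of $s$
clipped to $\sigma$. Binary search finds an index $i=i(w)$ such that $t_i$ is
below $w$ and $t_{i+1}$ is above $w$, where $t_0$ and $t_{\ell+1}$ are
sentinels at $-\infty$ and $+\infty$. The number of segments below $w$ then
lies in $[i-B,i+B]$. Therefore $t_j$ is below $w$ if $j<i-2B$, and above $w$
if $j>i+2B$. Compute $i(w')$ in the same way for the other endpoint $w'$. We
test directly each $t_j$ whose index is within $2B$ of $i(w)$ or $i(w')$. Any
other $t_j$ crosses $s$ in $\sigma$ exactly when $j$ is between $i(w)$ and
$i(w')$.
\qed
\end{proof}

\section{The First Data Structure}
\label{sec:first}

We solve the block problem for segments. Let $k_X\leq K$ be the number of
crossings within $X$. It is the sum of the values $\kappa$ of the $m-1$
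earlier block problems inside $X$, so we know it. Set
$B=1+\lfloor\sqrt{k_X/m}\rfloor$. Then both $mB$ and $k_X/B$ are
$O(m+\sqrt{mK})$.

We build a binary tree $T$ in which each node $v$ has a slab $\sigma_v$. The
walls of the root pass through the leftmost and rightmost endpoints of $X$.
As in a hereditary segment tree \cite{CEGS94}, a segment of $X$ is {\em
short} at $v$ if it has an endpoint in the interior of $\sigma_v$. It is {\em
long} at $v$ if it spans $\sigma_v$ but not the slab of any proper ancestor.
Let $S_v$ and $L_v$ be the sets of short and long segments.

We also define a set $A_v$ of {\em active} segments, all of which span
$\sigma_v$. A segment of $A_v$ is {\em light} at $v$ if it crosses at most
$B$ segments of $A_v$ in the interior of $\sigma_v$, and {\em heavy}
otherwise. The set $A_v$ consists of $L_v$ and the heavy segments of the
parent of $v$, if there is a parent. Light segments are thus not passed down,
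much like the staircases of \cite{Bal95}.

If $S_v\neq\emptyset$, we split $\sigma_v$ at the median of the endpoints in
its interior. If $S_v=\emptyset$ and some segment is heavy at $v$, we split
$\sigma_v$ at the median of the crossings of $A_v$ in its interior.
Otherwise, $v$ is a leaf. We preprocess $A_v$ and $L_v$ for Lemma
\ref{lem:slab}(a), and the light segments of $v$ for Lemma \ref{lem:slab}(b).

\begin{lemma}\label{lem:tree}
The tree $T$ has height $O(\log m)$ and can be built in
$O((m+\sqrt{mK})\log^2 m)$ time.
\end{lemma}
\begin{proof}
Along a path from the root, the number of interior endpoints is halved at
each step until it is zero. From then on no new segment becomes active, and
the number of interior crossings of active segments is halved at each step.
This bounds the height.

On one level of $T$, the sets $S_v$ and $L_v$ have total size $O(m)$. The
slabs of a level are disjoint, so the sets of heavy segments have total size
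at most $2k_X/B$. Hence $\sum_v(|S_v|+|A_v|)=O((m+k_X/B)\log m)$. This also
bounds the number of nodes, since every internal node has a short or a heavy
segment.

A node takes $O((1+|S_v|+|A_v|)\log m)$ time. The numbers of crossings on the
active segments are inversion counts, which merge sort computes. To find a
median crossing, we count the vertices of the arrangement of the supporting
lines up to the left wall, again by merge sort. We then apply slope selection
\cite{CSSS89}, which finds the vertex of a given $x$-rank in an arrangement
of $\ell$ lines in $O(\ell\log\ell)$ time.
\qed
\end{proof}

A query $s$ descends from the root through the nodes whose slabs it meets. If
$s$ does not span $\sigma_v$, we report its crossings in $\sigma_v$ with the
light segments of $v$, and continue to the children. If $s$ spans $\sigma_v$,
we report its crossings in $\sigma_v$ with $A_v$ by Lemma \ref{lem:slab}(a),
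report those with $S_v$ by the procedure $\Short(v,s)$ below, and stop. The
descent reaches $O(\log m)$ nodes.

To see that this is correct, let $v$ be a node where the descent ends. A
segment of $X$ that meets the interior of $\sigma_v$ is short at $v$, or
active at $v$, or light at exactly one proper ancestor of $v$, and these
cases are exclusive. If $s$ does not span $\sigma_v$, then $v$ is a leaf, so
it has no short or heavy segments. Thus each crossing is reported once.

It remains to describe $\Short(v,s)$. Clip the segments of $S_v$ to the
closure of $\sigma_v$, and let $P_v$ be the set of their at most $2|S_v|$
endpoints. Two queries that span $\sigma_v$ are {\em equivalent} at $v$ if
the same points of $P_v$ lie below them. Equivalent queries cross the same
segments of $S_v$ in $\sigma_v$. The procedure returns the {\em record} of
$s$ at $v$, which consists of:
\begin{enumerate}
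\item the list of the segments of $S_v$ that cross $s$ in $\sigma_v$;
\item for each wall, the number of points of $P_v$ on that wall below $s$;
\item for the points of $P_v$ in the interior of $\sigma_v$, the upper hull
of those below $s$ and the lower hull of those above $s$, each in a balanced
tree.
\end{enumerate}
The points of $P_v$ on each wall are sorted during preprocessing. Given the
record of $s$, we can test in $O(\log m)$ time whether another query is
equivalent to $s$, by two binary searches on the walls and two extreme-point
searches on the hulls.

If $S_v=\emptyset$, the procedure returns an empty record. Otherwise, $v$
keeps a balanced search tree $D_v$ of all queries for which $\Short$ has been
called at $v$. They are ordered by height on the left wall, and each has a
pointer to its record. We insert $s$ into $D_v$ and test it against its at
most two neighbors. If one of them is equivalent to $s$, the call is a {\em
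hit}, and $s$ shares the record of that neighbor.

Otherwise the call is a {\em miss}. For each child $u$ of $v$, we call
$\Short(u,s)$, and we query $L_u$ by Lemma \ref{lem:slab}(a). The segments of
$S_v$ that meet the interior of $\sigma_u$ are exactly those of
$S_u\cup L_u$. So item 1 is the concatenation of the four lists obtained. We
represent it by pointers to the nonempty ones, and if only one is nonempty we
reuse it. A list can then be read in time linear in its length. Item 2 takes
two binary searches. For item 3, we merge the hulls of the two children and
the endpoint on the wall between them. Two vertically separated hulls can be
merged in $O(\log m)$ time by finding their bridge and then splitting and
joining their trees \cite{OvL81}. We use path copying, so older records stay
intact.

Apart from its recursive calls, a call takes $O(\log m)$ time plus the output
size of the queries on the sets $L_u$. These outputs are distinct crossings
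of $s$ with $X$, so they add up to at most $\kappa$ over all queries. The
next lemma shows that misses are rare. Let $K_v$ be the number of crossings
{\em between queries} in $\sigma_v$.

\begin{lemma}\label{lem:misses}
The number of misses at $v$ is at most $1+|P_v|+\sqrt{8|P_v|K_v}$.
\end{lemma}
\begin{proof}
Divide $D_v$ into maximal runs of consecutive equivalent queries. A hit does
not change the number of runs, and a miss increases it. Call two adjacent
queries in the final $D_v$ a {\em break} if they are not equivalent. The
number of misses is then at most one plus the number of breaks.

For each break, choose a {\em witness} $w\in P_v$ that lies below one of its
queries and above the other. Let $b_w$ be the number of breaks with witness
$w$. Take two of these breaks. Let $q$ be the query of the lower break that
passes above $w$, and let $q'$ be the query of the higher break that passes
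below $w$. Then $q\neq q'$, so $q$ is lower than $q'$ on the left wall. Since
$q$ is higher than $q'$ at $w$, they cross in $\sigma_v$.

A query belongs to at most two breaks, so each crossing is obtained from at
most four pairs of breaks. Hence $\sum_w\binom{b_w}{2}\leq 4K_v$, and
$\sum_{w:\,b_w\geq1}(b_w-1)^2\leq 8K_v$. The Cauchy--Schwarz inequality gives
$\sum_w b_w\leq |P_v|+\sqrt{8|P_v|K_v}$.
\qed
\end{proof}

Misses occur only where $P_v\neq\emptyset$. On each level of $T$ we have
$\sum|P_v|\leq 4m$ and $\sum K_v\leq K$. By Cauchy--Schwarz, there are
$O((m+\sqrt{mK})\log m)$ misses in all. The descents make $O(m\log m)$ calls
to $\Short$, and each miss makes two more. The remaining work in the descents
takes $O(m(\log m+B)\log m+\kappa)$ time. With Lemma \ref{lem:tree}, the
block problem takes $O((m+\sqrt{mK})\log^2 m+\kappa)$ time.

By (\ref{eq:blocks}), $\sum\sqrt{mK}\leq\sqrt{nk}$ for each of the
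$O(\log n)$ block sizes. Also, $\sqrt{nk}\log^3 n\leq n\log^6 n+k$. We have
proved our first theorem.

\begin{theorem}\label{theo:segments}
For $n$ line segments that arrive in any order, the $k$ crossings can be
reported online, deterministically, in
$O((n+\sqrt{nk})\log^3 n+k)=O(n\log^6 n+k)$ total time.
\end{theorem}

\section{The Second Data Structure}
\label{sec:second}

Two parts of Section \ref{sec:first} fail for arcs. Convex hulls no longer
decide whether a query passes above a set of points, and a query may cross an
arc twice without separating its endpoints. We therefore let earlier queries
leave behind {\em corridors}, which are regions of constant complexity that
meet few arcs of $X$. A new query is cut into pieces that lie in corridors,
and each piece is answered by range searching on a small set.

We use semialgebraic range searching \cite{AM94}. A set of $b$ points in
$\bbR^d$ can be preprocessed in $O(b\log b)$ time so that the $\mu$ points in
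a range from a fixed semialgebraic family are reported in
$O(b^{1-\delta}+\mu)$ time, for a constant $0<\delta<1$. Applied to parameter
vectors, this reports the arcs of a given set that meet a given subarc of a
query. We call it a {\em reporting structure}. Here $\delta$ depends only on
$\calF$.

A set is {\em upward closed} if with each point it contains all points
vertically above that point. {\em Downward closed} sets are defined
symmetrically. When we work in a slab, all arcs are understood to be clipped
to it. The corridors come from the following theorem, which is proved in
Section \ref{sec:cover}.

\begin{theorem}[Cover theorem]\label{theo:cover}
There is a constant $\alpha$, depending only on $d$, such that for every
constant $c$ there is a constant $c'$ with the following property. Let a slab
$\sigma$ be partitioned into at most $r$ slabs, where $r\geq2$. Let $U$ be a
union of upward closed sets of complexity at most $c$, one in each of these
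slabs. Consider the following game.
\begin{itemize}
\item In round $t$, an adversary presents an arc $\gamma_t\subseteq U$ of
$\calF$ that spans $\sigma$. If $t>1$, then $\gamma_t$ must lie below
$\gamma_{t-1}$ throughout $\sigma$, and $\gamma_t\not\subseteq W_{t-1}$.
\item We answer with an upward closed set $W_t$ of complexity at most $c'$
such that $\gamma_t\subseteq W_t\subseteq U$.
\end{itemize}
There is a strategy that takes $O(r^\alpha)$ expected time per round and
under which the game always ends within $O(\log r)$ rounds.
\end{theorem}

\paragraph{Preprocessing.}
Fix $0<\eps\leq 1$ and consider a block problem. Set
\[
p=m^{-\eps/2},\qquad \eta=\frac{\eps\delta}{4(\alpha+4)},\qquad
r=\lceil m^{\eta}\rceil+1 .
\]
Constants may now depend on $\calF$ and $\eps$. We remove the right endpoint
from every arc of $X$, which affects no crossing. Let $R$ contain each arc of
$X$ independently with probability $p$. Each query is also {\em marked}
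independently with probability $p$. Only marked queries modify the structure.

The {\em vertices} of $R$ are the two ends of each of its arcs and the
crossings within $R$. Let $N$ be one plus their number. Then $N=O(m^2)$ and
$\mathbb{E}[N]=O(pm+p^2K)$. We construct the trapezoidal map of $R$ by
extending each vertex upward and downward to the next arc. Each of the $O(N)$
trapezoids includes its left side but not its other sides, so the trapezoids
partition the complement of $\bigcup R$. A plane sweep builds the map in
$O(N\log m)$ time, together with a point location structure that has
$O(\log m)$ query time \cite{BO79,ST86}. As in \cite{CS89}, the {\em conflict
list} of a region is the set of arcs of $X$ that meet it. We find the
conflict lists of the trapezoids by tracing each arc of $X\setminus R$
through the map, with one point location per step. Each list gets a reporting
structure.

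Take the slab between the extreme endpoints of $X$, and cut it at the
vertices of $R$. The resulting slabs, at most $N$ in number, are the leaves
of a tree $T$. All leaves have the same depth $h=\lceil\log_r N\rceil=O(1)$,
each node has at most $r$ children, and the slab $\sigma_v$ of an internal
node $v$ is the union of the slabs of its children.

\paragraph{Lanes and corridors.}
An arc $\gamma$ is {\em free} at $v$ if it spans $\sigma_v$ and meets no arc
of $R$ in $\sigma_v$. Through each point of such a $\gamma$, take the maximal
open vertical interval that avoids $R$. The union of these intervals is the
{\em lane} of $\gamma$ at $v$. Two free arcs have the same lane if and only
if no point of an arc of $R$ lies between them. A spanning arc contained in a
lane is free and has that lane. A lane at $v$ is the union of its
restrictions to the children of $v$, which are lanes there. We call them its
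{\em child lanes}. Let $\Lambda\up$ and $\Lambda\dn$ be the upward and
downward closures of a lane $\Lambda$, so that
$\Lambda=\Lambda\up\cap\Lambda\dn$.

A lane at $v$ is {\em plain} if it is a single trapezoid clipped to
$\sigma_v$. Every lane at a leaf is plain. Each internal node $v$ keeps a set
of marked queries, called its {\em guides}, which is initially empty. The
guides are free at $v$, have non-plain lanes, and are pairwise disjoint in
$\sigma_v$. They are stored in vertical order in a balanced search tree. The
guides with a common lane are consecutive in this order.

Each lane $\Lambda$ that has a guide at $v$ has a {\em record}, to which
these guides point. The record names the child lanes of $\Lambda$, by
pointers to trapezoids or records. It also holds an upward closed set $W\up$
and a downward closed set $W\dn$. The {\em corridor} of $\Lambda$ is
$W=W\up\cap W\dn$. We maintain three invariants.
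\begin{enumerate}
\item[(I1)] $W\up\subseteq\Lambda\up$ and $W\dn\subseteq\Lambda\dn$. The
complexity of both sets is bounded by a constant that depends only on $\calF$
and the height of $v$.
\item[(I2)] Every guide of $v$ with lane $\Lambda$ lies in $W$.
\item[(I3)] The conflict list of $W$ is stored with a reporting structure.
\end{enumerate}
For a plain lane we put $W\up=\Lambda\up$ and $W\dn=\Lambda\dn$, and we use
the list of its trapezoid. Each value taken by $W\up$ or $W\dn$ in a record
is called a {\em version}. Old versions and old lists are kept.

\paragraph{The query algorithm.}
To {\em walk} a query $s$ through a leaf, we trace it through the map inside
the slab of the leaf. This finds its crossings with $R$ there, and these
crossings cut it into {\em pieces}, each inside one trapezoid. Each piece is
passed to the reporting structure of its trapezoid.

We walk $s$ through the at most two leaves that contain its endpoints. We
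then call $\Visit(v,s)$ for each of the $O(r)$ maximal nodes $v$ whose slabs
$s$ spans. This procedure either returns the lane of $s$ at $v$ or {\em
fails}. In both cases it reports all crossings of $s$ with $X$ in $\sigma_v$.
\begin{enumerate}
\item Locate the point of $s$ on the left wall of $\sigma_v$. If
$s\cap\sigma_v$ lies in the trapezoid found, pass this piece to the reporting
structure of the trapezoid and return the plain lane.
\item Otherwise, if $v$ is a leaf, walk $s$ through $v$ and fail.
\item Otherwise, find the at most two guides of $v$ adjacent to $s$ on the
left wall. If $s$ meets neither of them in $\sigma_v$, and $s\cap\sigma_v$
lies in the corridor of the lane $\Lambda$ of one of them, the call is a {\em
hit}. Pass this piece to the reporting structure of the corridor, make $s$ a
guide if it is marked, and return $\Lambda$.
\item Otherwise, the call is a {\em miss}. Call $\Visit(u,s)$ for every child
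$u$. Fail if $s$ is unmarked, if one of these calls fails, or if $s$ meets an
adjacent guide in $\sigma_v$. In the remaining case, the returned lanes form
the lane $\Lambda$ of $s$ at $v$. Make $s$ a guide, update the record of
$\Lambda$ as described below, and return $\Lambda$.
\end{enumerate}
Trapezoids and corridors avoid $R$, so all crossings with $R$ are found in
walks. Every other crossing with $X$ lies on exactly one piece and is found
by the reporting structure for that piece. A query that avoids its adjacent
guides avoids all guides of $v$, so the guides stay disjoint. Moreover, a
marked query whose call returns a non-plain lane has become a guide. By (I2),
we have the following property.
\begin{itemize}
\item[$(*)$] If $s$ is marked and $\Visit(u,s)$ returns a lane, then
$s\cap\sigma_u$ lies in the corridor of that lane from then on.
\end{itemize}

\paragraph{Updating a record.}
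If $\Lambda$ already has a record in Step 4, then one of the guides adjacent
to $s$ has lane $\Lambda$. So we find the record, or learn that there is
none, by comparing child lanes in $O(r)$ time.

The set $W\up$ is maintained in {\em upward phases}. When a guide $s$ starts
such a phase, we take a {\em snapshot}, which consists of pointers to the
current sets and lists of all child lanes. Let $U$ be the union of the upward
closed sets in the snapshot. Then $s\subseteq U\subseteq\Lambda\up$ by $(*)$
and (I1). We start the game of Theorem \ref{theo:cover} on $U$ with
$\gamma_1=s$, and let $W\up$ be the answer. The set $W\dn$ is maintained
symmetrically in {\em downward phases}, which have their own snapshots.

If $\Lambda$ has no record, we create one, and $s$ starts a phase of each
kind. Otherwise $s\not\subseteq W$, because the call was not a hit. Say
$s\not\subseteq W\up$; the other case is symmetric. The set $W\up$ is upward
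closed and contains all earlier guides of $\Lambda$, and $s$ is disjoint from
them. Hence $s$ lies below all of them, and in particular $s\subseteq W\dn$.
If $s\subseteq U$, we play $s$ as the next arc of the current game, and the
answer becomes $W\up$. If $s\not\subseteq U$, then $s$ {\em ends} the current
upward phase and starts a new one. In both cases the new $W\up$ contains $s$,
and so it contains all guides of $\Lambda$. Thus (I1) and (I2) hold.

For (I3), we claim that $W$ is covered by the at most $2r$ corridors in the
two current snapshots. Let $g$ be the guide that created the record. By
$(*)$, each of these corridors contains the part of $g$ in its slab. Take a
point $q\in W$ on or below $g$, in the slab of a child $u$. Since
$q\in W\up\subseteq U$, it lies in the upward closed set that the upward
snapshot holds for $u$. It also lies in the downward closed set that this
snapshot holds for $u$, because that set contains $g$. So $q$ lies in a
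corridor of the upward snapshot. Symmetrically, the points of $W$ above $g$
are covered by the downward snapshot. This proves the claim. We obtain the
conflict list of $W$ by filtering these lists, and we build its reporting
structure.

\paragraph{The running time.}
The analysis rests on the next lemma, which holds for every outcome of the
random choices. It is proved in Section \ref{sec:versions}.

\begin{lemma}\label{lem:versions}
The total number of versions is $O(r^2N)$.
\end{lemma}

We first count the misses of marked queries. A miss that does not fail
creates a version. If a call $\Visit(v,s)$ fails and $s$ is marked, then, by
induction on the height of $v$, the arc $s$ crosses an arc of $R$ or an
earlier marked query in $\sigma_v$. The expected number of such crossings is
at most $p^2K$, and each accounts for at most $h$ misses. So the marked
queries have $O(r^2(pm+p^2K))$ misses in expectation.

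A query visits each node at most once, and it modifies a node only after the
visit has been classified as a hit or a miss. The number of misses of $s$ is
therefore determined by the state of the structure before $s$ arrives, and it
is independent of whether $s$ is marked. Hence the expected number of misses
of {\em all} queries is $1/p$ times the above, namely $O(r^2(m+pK))$. Each
miss makes at most $r$ calls, and the queries cross $R$ at most $pK$ times in
expectation. So the expected number of calls and pieces is $O(r^3(m+pK))$.

Next we bound the conflict lists. Since $h=O(1)$, all trapezoids and
corridors have complexity at most some constant. Sets of that complexity are
described by $O(1)$ real parameters, and meeting a given arc is a
semialgebraic condition of constant complexity on these parameters. By the
bound on the number of sign patterns of polynomials \cite{BPR06}, such sets
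have only $m^{O(1)}$ distinct conflict lists. A fixed list of more than $B$
arcs avoids $R$ with probability at most $e^{-pB}$. Thus, for a suitable
$B=O(p^{-1}\log m)$, with probability at least $1-m^{-5}$ all our conflict
lists have size at most $B$. The algorithm takes $O(m^5)$ expected time for
every choice of $R$, so the other outcomes contribute $O(1)$ to the
expectation.

Suppose then that all lists have size at most $B$, and note that
$\log m=O(r)$. Apart from $O(\kappa)$ time for the output, the expected costs
are as follows.
\begin{itemize}
\item The preprocessing takes $O(NB\log m)$ time, which gives $O(r^2(m+pK))$.
\item A version takes $O(r^\alpha+rB+B\log B)=O(r^\alpha+r^2/p)$ time. By
Lemma \ref{lem:versions}, all versions take $O(r^{\alpha+4}(m+pK))$.
\item A call or a piece takes $O(\log m+B^{1-\delta})=O(rp^{\delta-1})$
further time. All of them take $O(r^4(m/p+p^\delta K))$.
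\end{itemize}
The sum is $O(r^{\alpha+4}(m/p+p^\delta K))$. Since
$r^{\alpha+4}=O(m^{\eps\delta/4})$, the block problem takes
$O(m^{1+\eps}+Km^{-\eps\delta/4}+\kappa)$ expected time. By
(\ref{eq:blocks}), all block problems together take
\[
O\Bigl(k+\sum_{0\leq j\leq\log_2 n}
\bigl(n2^{j\eps}+k2^{-j\eps\delta/4}\bigr)\Bigr)=O(n^{1+\eps}+k).
\]

\begin{theorem}\label{theo:arcs}
Fix a family $\calF$ and a constant $\eps>0$. For $n$ arcs of $\calF$ that
arrive in any order, the $k$ crossings can be reported online in
$O(n^{1+\eps}+k)$ expected total time. The output is always correct.
\end{theorem}

\subsection{Proving Lemma \ref{lem:versions}}
\label{sec:versions}

We count first the records and then the phases. Let $N_v$ be the number of
vertices of $R$ in the interior of $\sigma_v$.

\begin{lemma}\label{lem:records}
A node $v$ has at most $2N_v+2$ records.
\end{lemma}
\begin{proof}
Choose one guide for each record, and let $g_1,\ldots,g_t$ be these guides
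from bottom to top. For $1<i<t$, we claim that a vertex of $R$ lies between
$g_{i-1}$ and $g_{i+1}$ in the interior of $\sigma_v$.

Suppose not. Arcs of $R$ do not cross guides, so every arc of $R$ between
$g_{i-1}$ and $g_{i+1}$ spans $\sigma_v$, and no two of them cross in its
interior. The three guides have different lanes, so there is such an arc on
each side of $g_i$. No vertical extension enters the region between the two
nearest ones in the interior of $\sigma_v$. The lane of $g_i$ is therefore
plain, a contradiction.

A vertex serves at most two indices $i$, so $t-2\leq 2N_v$.
\qed
\end{proof}

Each level of $T$ thus has $O(N)$ records. By symmetry, it suffices to count
the versions of the sets $W\up$. From now on, all phases and versions are
upward ones.

Suppose a guide $s$ ends a phase of a lane $\Lambda$ at $v$. Then for some
child $u$, the arc $s\cap\sigma_u$ is not contained in the upward closed set
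that the snapshot holds for the child lane $\Lambda'=\Lambda\cap\sigma_u$. We
{\em charge} the phase to one such $\Lambda'$. Since
$s\cap\sigma_u\subseteq\Lambda'$, the lane $\Lambda'$ is not plain, and so it
has a record. Many lanes at $v$ may share the child lane $\Lambda'$, and one
version of $\Lambda'$ may appear in many snapshots. The next lemma shows that
these two effects add rather than multiply.

\begin{lemma}\label{lem:charge}
Suppose $\Lambda'$ has $f$ versions in total and is a child lane of $\ell$
lanes that have records at $v$. Then at most $f+\ell$ phases are charged to
$\Lambda'$.
\end{lemma}
\begin{proof}
List the charged phases by starting time. Label each with the pair
$(\Lambda,V)$, where $\Lambda$ is its lane and $V$ is the version of
$\Lambda'$ in its snapshot. Let $\pi_1$ precede $\pi_2$ in the list, with
labels $(\Lambda_1,V_1)$ and $(\Lambda_2,V_2)$. Clearly $V_2$ is not older
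than $V_1$.

The lanes with records at $v$ are ordered vertically by their guides. We
claim that $\Lambda_2$ is not above $\Lambda_1$. The guide $g$ that started
$\pi_1$ visited $u$ before $\pi_2$ started, so $g\cap\sigma_u\subseteq V_2$
by $(*)$. If $\Lambda_2$ were above $\Lambda_1$, the guide that ends $\pi_2$
would lie above $g$. Its part in $\sigma_u$ would then lie in the upward
closed set $V_2$, and $\pi_2$ would not be charged to $\Lambda'$.

We also claim that the two labels differ. If $\Lambda_1=\Lambda_2$, the guide
$s$ that ends $\pi_1$ visited $u$ before the snapshot of $\pi_2$ was taken.
Then $s\cap\sigma_u$ lies in $V_2$ by $(*)$, but not in $V_1$. Hence
$V_1\neq V_2$.

So along the list the lanes only move down, the versions only get newer, and
at least one of the two changes at every step. The list has at most $f+\ell$
entries.
\qed
\end{proof}

Let $F_j$ be the number of versions at the nodes of height $j$, so that
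$F_0=0$. A record has at most $r$ child lanes. By Lemmas \ref{lem:records}
and \ref{lem:charge}, at most $F_{j-1}+O(rN)$ phases end at height $j$. Each
record has one more phase that never ends. By Theorem \ref{theo:cover}, a
phase creates $O(\log r)$ versions. Therefore
\[
F_j=O\bigl((F_{j-1}+rN)\log r\bigr).
\]
Since $h=O(1)$, we obtain $\sum_j F_j=O(rN\log^h r)=O(r^2N)$. This proves
Lemma~\ref{lem:versions}.

\subsection{Proving the Cover Theorem (Theorem \ref{theo:cover})}
\label{sec:cover}

The strategy is a form of the halving algorithm of online learning
\cite{Lit88}. We list polynomially many candidate answers, one of which
contains all arcs of the game, and we make each round eliminate half of the
remaining candidates. A majority vote of the candidates would not have
constant complexity, so we use a net in its place, as in geometric set cover
\cite{BG95}.

Let $Z\subseteq\bbR^d$ be the set of all $z$ such that $\gamma_z$ spans
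$\sigma$ and lies in $U$. This is a conjunction of at most $r+1$ first-order
conditions of constant size. So $Z$ is defined by the signs of $O(r)$
polynomials of constant degree. By \cite{CEGS91}, $\bbR^d$ can be partitioned
into cells of constant complexity, on each of which all these signs are
constant, in $O(r^{\beta})$ time. Here $\beta$ depends only on $d$, and the
degrees affect only the constants. For each of the $O(r^\beta)$ cells
$\Delta\subseteq Z$, define
\[
E_\Delta=\{q\in\sigma:\ q \mbox{ lies on or above } \gamma_z
\mbox{ for some } z\in\Delta\}.
\]
This set is upward closed and has constant complexity. It is contained in
$U$, because $U$ is upward closed.

In round $t$, call $\Delta$ {\em live} if $\gamma_t\subseteq E_\Delta$, and
let $C_t$ be the set of live cells. The cell that contains the parameter
vector of $\gamma_t$ is live, so $C_t\neq\emptyset$. Since $\gamma_{t+1}$
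lies below $\gamma_t$, we have $C_{t+1}\subseteq C_t$.

Each point $q\in\sigma$ defines a range $\{\Delta\in C_t: q\in E_\Delta\}$.
Any $\ell$ planar sets of constant complexity have $O(\ell^2)$ membership
patterns, so this range space has constant VC-dimension. By the theorem of
Haussler and Welzl \cite{HW87}, a random sample $M\subseteq C_t$ of a
suitable constant size is a $\frac12$-net with probability at least
$\frac12$. That is, $M$ meets every range with more than $|C_t|/2$ cells. We
draw nonempty samples until one is a net. To check a sample, we decompose the
plane by the polynomials that define the sets $E_\Delta$, again by
\cite{CEGS91}, and test one point in each cell. The expected time is
polynomial in $r^\beta$ with an absolute exponent. It is thus $O(r^\alpha)$
for some $\alpha$ that depends only on $d$.

We answer with $W_t=\bigcup_{\Delta\in M}E_\Delta$. This set is upward
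closed, has constant complexity, and satisfies
$\gamma_t\subseteq W_t\subseteq U$. If the game continues, some point $q$ of
$\gamma_{t+1}$ lies outside $W_t$. The range of $q$ avoids $M$, so it has at
most $|C_t|/2$ cells. This range contains $C_{t+1}$, and hence
$|C_{t+1}|\leq|C_t|/2$. Since $|C_1|=O(r^\beta)$ and no $C_t$ is empty, the
game has $O(\log r)$ rounds. This proves Theorem \ref{theo:cover}.

\section{Conclusions}
\label{sec:conclusions}

We have shown that the crossings of segments and of algebraic arcs can be
reported online, for any order of arrival, in time that is near-linear in $n$
and linear in $k$. Both data structures draw their savings from the small
number of crossings among the queries themselves. Lemma \ref{lem:misses} and
the cover theorem may help in other problems where the queries have this
property.

Our bounds do not match the offline bound $O(n\log n+k)$ when $k$ is small,
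and we do not know whether that bound can be attained online. We also leave
open whether the factor $n^\eps$ for arcs can be made polylogarithmic, and
whether the second data structure can be made deterministic.

\end{document}
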